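\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\mat}[1]{\langle #1\rangle}

\title{A short proof of asymptotic normality for the number of perfect matchings in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao proved that the number of perfect matchings in the random regular graph $\G(n,d)$ satisfies a central limit theorem if $n$ is even, $d\to\infty$ and $d=O(n^{1/7}/\log n)$. We give a short proof, valid in the larger range $d=o(n^{1/6})$. The only result on graphs that it quotes is McKay's enumeration formula. The main observation is that the second moment can be written as the mean of a slowly varying function of a negative binomial variable.
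\end{abstract}

\section{Introduction}

This paper concerns the limiting distribution of $Y$, the number of perfect matchings in $\G(n,d)$. Here $n$ is even and $\G(n,d)$ is a uniformly random $d$-regular graph on $[n]$.

For fixed $d\ge3$, Bollob\'as and McKay~\cite{BM} found the first two moments of $Y$. Janson~\cite{J95}, building on the work of Robinson and Wormald~\cite{RW}, showed that $Y/\ex Y$ has a non-normal limit, to which cycles of every length contribute. For growing $d$, Gao~\cite[Theorem~1]{Gao} discovered that triangles dominate, and proved that $Y$ is asymptotically normal if $d\to\infty$ and $d=O(n^{1/7}/\log n)$. Hollom, Lichev, Mond, Portier and Wang~\cite{HLMPW} used Gao's moment estimates to sharpen the concentration of $Y$. Related moment calculations were made by Gao, Isaev and P\'erez-Gim\'enez~\cite{GIP} in a configuration model, and by Adler and Haber~\cite{AH} for $k$-factors with $d$ fixed.

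We give a simpler proof of Gao's theorem, in the following stronger form.

\begin{thm}\label{thm:main}
Suppose that $n$ is even, $d\to\infty$ and $d=o(n^{1/6})$. Then $\var Y\sim(\ex Y)^2/(6d^3)$ and
\[
\frac{Y-\ex Y}{\sqrt{\var Y}}\xrightarrow{d}\N(0,1).
\]
\end{thm}

From~\cite{Gao} we keep the idea of comparing $Y$ with the number of triangles, an instance of Janson's projection method~\cite{J94}, and the use of McKay's enumeration formula~\cite{McK}. The work lies in the estimates that this comparison needs, and there we proceed differently.

The hardest estimate is that of $\ex Y^2$, which is needed with relative error $o(d^{-3})$. In~\cite{Gao}, pairs of matchings with a given overlap are counted by singularity analysis, the sum over overlaps is evaluated by Laplace's method, and the result is compared with $(\ex Y)^2$ by computer algebra. We observe that the rapidly varying part of the summand is exactly a term of a binomial series. The sum is therefore an expectation under a negative binomial distribution, and the mean and variance of that distribution suffice to estimate it. None of the three steps above is needed, and the error term improves.

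The proof in~\cite{Gao} also imports conditional edge probabilities from~\cite{GO}, and the mean, variance and limiting distribution of the triangle count from~\cite{GaoT}. We use neither paper. The moments that we need follow in a few lines from McKay's formula. Once the mean is known, a one-sided switching inequality is enough to prove that the triangle count is asymptotically normal.

We assume the hypotheses of Theorem~\ref{thm:main} throughout. Limits are taken as $n\to\infty$, and the constants in $O(\cdot)$ are absolute. We write $|H|$ for the number of edges of a graph $H$, and $(r)_j=r(r-1)\cdots(r-j+1)$. For even $s$, let $\mat{s}=1\cdot3\cdots(s-1)$ be the number of perfect matchings on $s$ points, with $\mat0=1$.

\section{Proof of Theorem~\ref{thm:main}}

Write $X$ for the triangle count of $\G(n,d)$, and put
\[
\lambda=\frac{(d-1)^3}{6},\qquad Z=\frac{X-\lambda}{\sqrt\lambda}.
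\]
We need two results. The first is known in a larger range (see~\cite{MWW,GW,GaoT}), and we prove it in Section~\ref{sec:triangle}. The second is a version of~\cite[Theorem~10]{Gao}, and we prove it in Section~\ref{sec:moments}.

\begin{thm}\label{thm:triangle}
We have $\ex Z^2\to1$ and $Z\xrightarrow{d}\N(0,1)$.
\end{thm}

\begin{thm}\label{thm:moments}
We have
\begin{align}
\frac{\cov(X,Y)}{\ex Y}&=-\frac16+O\Big(\frac{d^6}{n}\Big),\label{cov}\\
\frac{\ex Y^2}{(\ex Y)^2}&=\exp\Big(\sum_{j\ge3}\frac1{2j(d-1)^j}\Big)+O\Big(\frac{d^3}{n}+\frac1{\sqrt{dn}}\Big).\label{second}
\end{align}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $d^6=o(n)$, the error in~\eqref{second} is $o(d^{-3})$. Hence
\[
\frac{\var Y}{(\ex Y)^2}\sim\frac1{6(d-1)^3}=\frac1{36\lambda}.
\]
Let $W=(Y-\ex Y)/\sqrt{\var Y}$. By~\eqref{cov}, $\ex(WZ)=\cov(X,Y)/\sqrt{\lambda\var Y}\to-1$. Therefore
\[
\ex(W+Z)^2=1+2\,\ex(WZ)+\ex Z^2\to0,
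\]
and $W$ has the same limiting distribution as $-Z$, namely $\N(0,1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:moments}}\label{sec:moments}

\subsection{Subgraph probabilities in $\G(n,d)$}

The following is McKay's formula~\cite[Theorem~4.6]{McK}. The term $(1-\gamma^2)/4$ is usually written as $-\nu-\nu^2$, where $\nu=(\gamma-1)/2$.

\begin{thm}[McKay]\label{thm:mckay}
Let $g_1,\dots,g_n$ be non-negative integers with even sum $S$ and maximum $g\ge1$. Let $H$ be a graph on $[n]$ with maximum degree $h$, and suppose that $\Delta:=g(g+h)=o(S)$. Put
\[
\gamma=\frac1S\sum_{v}g_v^2,\qquad \mu=\frac1S\sum_{uv\in H}g_ug_v.
\]
The number of simple graphs with degrees $g_1,\dots,g_n$ that are edge-disjoint from $H$ is
\[
\frac{\mat S}{\prod_v g_v!}\exp\Big(\frac{1-\gamma^2}{4}-\mu+O\Big(\frac{\Delta^2}{S}\Big)\Big).
\]
\end{thm}

With $g_v=d-\deg_H(v)$, this counts the $d$-regular graphs that contain $H$. If $H$ has bounded degrees, the error term is $O(d^3/n)$.

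\begin{cor}\label{cor:prob}
\textup{(a)} Let $F$ be the empty graph or a perfect matching on $[n]$, and let $r=d$ or $r=d-1$ respectively. If $J$ is a graph on $[n]$ with at most six edges, none of them in $F$, then
\[
\pr\big(J\subseteq\G(n,d)\mid F\subseteq\G(n,d)\big)=\big(1+O(d^3/n)\big)\frac{\prod_v(r)_{\deg_J(v)}}{(rn)^{|J|}}.
\]
\textup{(b)} Let $H$ be the union of two perfect matchings on $[n]$ with exactly $k$ common edges, where $0\le k\le n/2$. Put $\alpha=2k/n$ and $\theta=\theta(\alpha)=(d-1)\alpha/(d-2+\alpha)$. Then
\[
\pr\big(H\subseteq\G(n,d)\big)=d^n(d-1)^{n-2k}\,\frac{\mat{(d-2)n+2k}}{\mat{dn}}\exp\Big(1-\frac\theta2-\frac{\theta^2}4+O\Big(\frac{d^3}n\Big)\Big).
\]
\end{cor}

\begin{proof}
(a) Passing from $H=F$ to $H=F\cup J$ lowers $S=rn$ by $2|J|$, changes $\sum_v g_v^2$ by $O(d)$, and changes $\sum_{uv\in H}g_ug_v$ by $O(d^2)$. So $\gamma^2$ and $\mu$ change by $O(d/n)$. Also, $\mat S$ is divided by $(1+O(1/n))(rn)^{|J|}$, and $\prod_v g_v!$ is divided by $\prod_v(r)_{\deg_J(v)}$.

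(b) The graph $H$ has $k$ isolated edges, whose $2k$ ends have $g_v=d-1$. Its other $n-2k$ edges form cycles on the remaining vertices, which have $g_v=d-2$. Thus $S=(d-2)n+2k$, and the two kinds of vertex contribute $\theta S$ and $(1-\theta)S$ to this sum. It follows that
\[
\gamma=d-2+\theta,\qquad \mu=\tfrac12\theta(d-1)+(1-\theta)(d-2),
\]
and so $\gamma^2+4\mu=d^2-4+2\theta+\theta^2$. For the empty graph, $S=dn$ and $\gamma^2+4\mu=d^2$. Dividing the two counts gives the claim.
\end{proof}

\subsection{$\cov(X,Y)$}

The probabilities in this subsection come from Corollary~\ref{cor:prob}(a), and each is stated up to a factor $1+O(d^3/n)$. A given triangle is present with probability $((d-1)/n)^3$, so
\begin{equation}\label{EX}
\ex X=\lambda+O(d^6/n).
\end{equation}
Now condition on the presence of a perfect matching $F$. There are $n(n-2)/2$ triangles of $K_n$ with one edge in $F$, and each is present with probability $(d-1)(d-2)/n^2$. Every other triangle has no edge in $F$, and is present with probability $((d-2)/n)^3$. By symmetry the choice of $F$ does not matter, and so
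\[
\frac{\ex(XY)}{\ex Y}=\ex\big(X\mid F\subseteq\G(n,d)\big)=\frac{(d-1)(d-2)}2+\frac{(d-2)^3}6+O\Big(\frac{d^6}n\Big).
\]
The main terms add up to $\lambda-1/6$. Subtracting~\eqref{EX} proves~\eqref{cov}.

\subsection{$\ex Y$ and $\ex Y^2$}\label{sec:second}

Corollary~\ref{cor:prob}(b) with $k=n/2$, for which $\theta=1$, gives
\begin{equation}\label{EY}
\ex Y=\mat n\,d^n\,\frac{\mat{(d-1)n}}{\mat{dn}}\,e^{1/4+O(d^3/n)}.
\end{equation}
Let $q_k$ be the proportion of perfect matchings on $n-2k$ points that are edge-disjoint from a given one. The number of ordered pairs of perfect matchings on $[n]$ with exactly $k$ common edges is
\[
\mat n\binom{n/2}{k}\mat{n-2k}\,q_k=\mat n^2\,\frac{u_kq_k}{2^kk!},\qquad\text{where}\quad u_k=\prod_{j=0}^{k-1}\frac{n-2j}{n-2j-1}.
\]
Multiply this by the probability in Corollary~\ref{cor:prob}(b), sum over $k$, and divide by the square of~\eqref{EY}. With $m=(d-2)n$ and $x=(d-1)^{-2}$, the result is
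\begin{equation}\label{sum}
\frac{\ex Y^2}{(\ex Y)^2}=e^{O(d^3/n)}\,\frac{\mat{dn}\mat m}{\mat{(d-1)n}^2}\Big(\frac{d-1}d\Big)^n\;\sum_{k\ge0}\frac{\mat{m+2k}}{\mat m\,2^kk!}\,x^k\,w(k),
\end{equation}
where $w(k)=u_kq_k\,e^{1/2-\theta/2-\theta^2/4}$ for $k\le n/2$, and $w(k)=0$ for $k>n/2$.

The key point is that, with $s=(m+1)/2$,
\[
\frac{\mat{m+2k}}{\mat m\,2^kk!}=\frac{s(s+1)\cdots(s+k-1)}{k!}
\]
is the coefficient of $x^k$ in $(1-x)^{-s}$. So the sum in~\eqref{sum} equals $(1-x)^{-s}\,\ex w(K)$, where $K$ has the negative binomial distribution
\[
\pr(K=k)=\binom{s+k-1}{k}x^k(1-x)^s\qquad(k\ge0).
\]
Stirling's formula gives $\mat j=\sqrt2\,(j/e)^{j/2}e^{O(1/j)}$ for even $j>0$, and hence
\[
\frac{\mat{dn}\mat m}{\mat{(d-1)n}^2}\Big(\frac{d-1}d\Big)^n=e^{O(1/n)}\Big(\frac{d(d-2)}{(d-1)^2}\Big)^{m/2}=e^{O(1/n)}(1-x)^{m/2}.
\]
Thus~\eqref{sum} reduces to
\begin{equation}\label{key}
\frac{\ex Y^2}{(\ex Y)^2}=e^{O(d^3/n)}\,\frac{\ex w(K)}{\sqrt{1-x}}.
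\end{equation}

It remains to check that $K$ is concentrated and that $w$ varies slowly. We have $\ex K=sx/(1-x)=n/(2d)+O(1)$ and $\var K=\ex K/(1-x)=O(n/d)$. By the Cauchy--Schwarz and Chebyshev inequalities,
\begin{equation}\label{conc}
\ex\Big|\frac{2K}n-\frac1d\Big|=O\Big(\frac1{\sqrt{dn}}\Big),\qquad \pr(K>n/4)=O\Big(\frac1{dn}\Big).
\end{equation}
For $k<n/2$, telescoping gives
\[
u_k^2=\frac n{n-2k}\prod_{j=0}^{k-1}\Big(1-\frac1{(n-2j-1)^2}\Big).
\]
Since also $u_{n/2}=2u_{n/2-1}$ and $q_k\le1$, we have $w(k)=O(\sqrt n)$ for all $k$. For $k\le n/4$ the same identity gives $u_k=(1-2k/n)^{-1/2}e^{O(1/n)}$. In that range $q_k=e^{-1/2+O(1/n)}$, by Theorem~\ref{thm:mckay} on $n-2k$ vertices with all $g_v=1$ and $H$ a perfect matching. Hence, for $k\le n/4$,
\[
w(k)=f(2k/n)+O(1/n),\qquad\text{where}\quad f(\alpha)=\frac{e^{-\theta(\alpha)/2-\theta(\alpha)^2/4}}{\sqrt{1-\alpha}}.
\]
On $[0,1/2]$ we have $0\le\theta\le1$ and $0\le\theta'\le2$, so $f$ and $f'$ are bounded there uniformly in $d$. By~\eqref{conc},
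\begin{equation}\label{Ew}
\ex w(K)=f(1/d)+O\Big(\frac1n+\frac1{\sqrt{dn}}+\frac{\sqrt n}{dn}\Big)=f(1/d)+O\Big(\frac1{\sqrt{dn}}\Big).
\end{equation}
Finally, at $\alpha=1/d$ we have $\theta=1/(d-1)$ and $(1-x)(1-\alpha)=1-\theta$. Therefore
\[
\frac{f(1/d)}{\sqrt{1-x}}=\frac{e^{-\theta/2-\theta^2/4}}{\sqrt{1-\theta}}=\exp\Big(\sum_{j\ge3}\frac{\theta^j}{2j}\Big).
\]
Together with~\eqref{key} and~\eqref{Ew}, this proves~\eqref{second}.\qed

\begin{remark}
The proof of~\eqref{second} uses only that $3\le d=o(n^{1/3})$. For fixed $d$ it recovers the limit of $\ex Y^2/(\ex Y)^2$ found in~\cite{BM}.
\end{remark}

\section{Proof of Theorem~\ref{thm:triangle}}\label{sec:triangle}

\subsection{$\ex Z^2$}

Apply Corollary~\ref{cor:prob}(a), with $F$ empty, to ordered pairs of distinct triangles. Vertex-disjoint pairs contribute $\lambda^2(1+O(d^3/n))$ to $\ex(X(X-1))$. Pairs sharing one vertex contribute $O(n^5(d/n)^6)$, and pairs sharing an edge contribute $O(n^4(d/n)^5)$. Hence $\ex(X(X-1))=\lambda^2+O(d^9/n)$. By~\eqref{EX}, $\ex(X-\lambda)^2=\lambda+O(d^9/n)$, and so $\ex Z^2=1+O(d^6/n)\to1$.

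\subsection{The limiting distribution of $Z$}

Let $p_k=\pr(X=k)$. A Poisson variable with mean $\lambda$ would satisfy $(k+1)p_{k+1}=\lambda p_k$. We prove one direction of this approximately, using the cycle switching of McKay, Wormald and Wysocka~\cite{MWW}.

\begin{lemma}\label{lem:switch}
For every $k\ge0$,
\[
(k+1)p_{k+1}\ge\lambda p_k\Big(1-\frac{9k+3d^4}{n}\Big).
\]
\end{lemma}

\begin{proof}
Let $G$ be a $d$-regular graph on $[n]$ with $k$ triangles. There are $(nd(d-1))^3$ ways to choose three directed paths $a_jv_jb_j$ of length two, indexed by $j\in\mathbb Z_3$. Call a choice \emph{good} if no $v_j$ lies in a triangle and the $v_j$ have pairwise distance at least five. In a uniformly random choice, the $v_j$ are independent uniform vertices. At most $3k$ vertices lie in triangles, and at most $d^4$ lie within distance four of a given vertex. So the proportion of good choices is at least $1-(9k+3d^4)/n$.

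Given a good choice, form $G'$ by deleting the six edges $a_jv_j$, $v_jb_j$ and adding the six edges $v_jv_{j+1}$, $b_ja_{j+1}$. No triangle is destroyed. Each new edge joins vertices at distance at least three in $G$. Thus $G'$ is simple and $d$-regular, and none of its triangles has exactly one new edge. The new edges form a triangle and three isolated edges, so $G'$ has exactly $k+1$ triangles.

We can recover $G$ and the choice from $G'$, the ordered triangle $(v_0,v_1,v_2)$ and the three directed edges $b_ja_{j+1}$. Each $G'$ therefore arises at most $6(k+1)(dn)^3$ times, and the lemma follows by double counting.
\end{proof}

The mean of $X$ supplies the other direction. Put $\delta_k=(k+1)p_{k+1}-\lambda p_k$. Then $\sum_k\delta_k=\ex X-\lambda$, and Lemma~\ref{lem:switch} bounds the negative part of each $\delta_k$. By~\eqref{EX},
\begin{equation}\label{delta}
\sum_{k\ge0}|\delta_k|\le\ex X-\lambda+2\lambda\,\frac{9\,\ex X+3d^4}{n}=O\Big(\frac{d^7}n\Big)=o(\sqrt\lambda).
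\end{equation}

We finish with a standard argument in the style of Stein's method~\cite{Chen,Tik}; the link between that method and switchings is explained by Johnson~\cite{Joh}. For any bounded function $h$,
\[
\ex\big((X-\lambda)h(X)\big)=\lambda\,\ex\big(h(X+1)-h(X)\big)+\sum_{k\ge0}\delta_kh(k+1).
\]
Take $h(k)=e^{it(k-\lambda)/\sqrt\lambda}$ and let $\varphi(t)=\ex e^{itZ}$. By~\eqref{delta}, and since $\lambda\to\infty$,
\[
\varphi'(t)=i\,\ex\big(Ze^{itZ}\big)=i\sqrt\lambda\,\big(e^{it/\sqrt\lambda}-1\big)\varphi(t)+o(1)=-t\varphi(t)+o(1),
\]
uniformly on bounded intervals of $t$. So the derivative of $e^{t^2/2}\varphi(t)$ tends to zero uniformly on such intervals. As $\varphi(0)=1$, we get $\varphi(t)\to e^{-t^2/2}$ for every $t$. By L\'evy's continuity theorem, $Z\xrightarrow{d}\N(0,1)$.\qed

\section{Future research}

The restriction $d=o(n^{1/6})$ arises because the error $O(d^3/n)$ from Theorem~\ref{thm:mckay} must be smaller than the relative variance of $Y$, which has order $d^{-3}$. Gao~\cite{Gao} conjectures asymptotic normality whenever $\min\{d,n-d\}\to\infty$, and also for Hamilton cycles, spanning trees and $k$-factors. It would be useful to know whether the second moments of these counts have representations like~\eqref{key}.

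\end{document}
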